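\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Strong monotonicity of the spectral radius]{A Short Proof of Strong Monotonicity of the Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwin, Kitover, and Orhon gave four conditions under which positive operators
$A \leq B$ on a Banach lattice, with $B$ band irreducible and
$\rho(A)=\rho(B)>0$, must coincide. We prove all four cases by one short
argument. The perturbation theory of isolated eigenvalues is replaced by an
identity read off from the constant term of a Laurent series, and the facts
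about irreducible operators that we need are proved directly.
\end{abstract}

\maketitle

Decreasing an entry of an irreducible nonnegative matrix, while keeping it
nonnegative, strictly decreases the spectral radius $\rho$. This part of the
Perron--Frobenius theorem was carried over to ordered Banach spaces by
Marek~\cite{Ma} in 1970; see~\cite{Gu} for later work in that setting. On a
Banach lattice Marek's theorem applies to ideal irreducible operators. The
wider class of band irreducible operators, those that leave no band invariant
except $\{0\}$ and the whole space, was treated by Alekhno~\cite{Al}, by
Hadwin, Kitover, and Orhon~\cite{HKO}, and by Gao~\cite{Ga}; for $L^p$ spaces
see also~\cite{BMR}.

Our subject is the main result of~\cite{HKO}, stated below as
Theorem~\ref{main}. Its original proof starts from Kitover's generalized
Jentzsch theorem~\cite{Ki}. It then uses the perturbation theory of isolated
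eigenvalues~\cite[Section VII.6]{DS} to show that the resolvent of a convex
combination of $A$ and $B$ also has a pole at the spectral radius, and it
compares the two spectral projections. Parts (a), (b), and (d) each receive
their own argument. The closest other result is the following.

\begin{theorem}[{Gao~\cite[Theorem 3.9]{Ga}}]
\label{gao}
Let $0\leq A\leq B$ be operators on a Banach lattice, with $B$ $\sigma$-order
continuous and $\rho(A)=\rho(B)$. Suppose that one of them, call it $T$, is
band irreducible, that $\rho(T)$ is a pole of its resolvent, and that
$T'f=\rho(T)f$ for a nonzero positive $\sigma$-order continuous functional
$f$. Then $A=B$.
\end{theorem}

Once such a functional has been produced, this gives parts (a), (c), and (d) of
Theorem~\ref{main}; part (b) needs a further argument. Gao's proof is a
reduction to compact operators, for which the Krein--Rutman theorem is
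available. The reduction uses Karlin's uniform ergodic theorem and a continuity
property of the spectral radius obtained by contour integration.

We use none of these results. The point of our proof is that the convex
combination need not be shown to have a pole or a spectral projection. A single
positive fixed vector is enough, whichever of $A$ and $B$ has the pole and
whatever its order, and identity~\eqref{key} below supplies that vector. Besides
the elementary theory of Banach spaces and lattices, we take for granted only
that $\rho$ is monotone on positive operators and that $\rho(T)\in\sigma(T)$ for
every positive operator $T$ on a Banach lattice~\cite[Proposition V.4.1]{Sc}.
The origins of the individual steps are listed in Remark~\ref{credit}.

Throughout, $X$ is a real Banach lattice and spectral notions refer to its
complexification. We write $x>0$ if $x\geq 0$ and $x\neq 0$. An operator $S$ is
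\emph{strictly positive} if $Sx>0$ whenever $x>0$. A vector $x\geq 0$ lies in the
band generated by $u>0$ exactly when $x\wedge nu\uparrow x$, and $u$ is a
\emph{weak unit} if this band is $X$. Two more notions enter the theorem.

\begin{definition}
A positive operator $S$ is \emph{$\sigma$-order continuous} if
$x_n\downarrow 0$ implies $Sx_n\downarrow 0$.
\end{definition}

\begin{remark}
\label{zero}
This property passes to sums, to products, and to smaller positive operators.
If $S$ has it and $Su=0$ for a weak unit $u$, then $S=0$, because
$0=S(x\wedge nu)\uparrow Sx$ for every $x\geq 0$.
\end{remark}

\begin{definition}
The \emph{sequential Lorentz seminorm} of $x\in X$ is
\[
l(x)=\inf\bigl\{\lim_n\|z_n\| : 0\leq z_n\uparrow |x|\bigr\}.
\]
\end{definition}

Irreducibility is used only through the next lemma.

\begin{lemma}
\label{irr}
Let $T$ be a positive, band irreducible, $\sigma$-order continuous operator on
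$X$.

\textup{(i)} If $u>0$ and $Tu\leq cu$ for some $c>0$, then $u$ is a weak unit.

\textup{(ii)} Every nonzero positive $\sigma$-order continuous operator $S$ with
$ST=S$ is strictly positive.
\end{lemma}

\begin{proof}
(i) If $x\geq 0$ is in the band generated by $u$, then
$T(x\wedge nu)\uparrow Tx$ and $0\leq T(x\wedge nu)\leq ncu$. So this band is
$T$-invariant, and it equals $X$.

(ii) Suppose that $Sx=0$ for some $x>0$. Take $c>\|T\|$ and put
$u=\sum_{n\geq 0}c^{-n}T^nx$. Then $u>0$, $Tu\leq cu$, and $Su=0$. By (i) and
Remark~\ref{zero} we get $S=0$, a contradiction.
\end{proof}

Now let $T$ be a positive operator for which $\rho(T)=1$ is a pole of
$R(\lambda,T)=(\lambda I-T)^{-1}$, of order $p$. In the expansion
$R(\lambda,T)=\sum_{k\geq -p}(\lambda-1)^kR_k$ we name three coefficients:
\[
Q=R_{-p}\neq 0,\qquad P=R_{-1},\qquad H=R_0 .
\]
They map $X$ into itself because $R(\lambda,T)$ does so for real $\lambda$. The
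residue $P$ is the projection onto the spectral subspace of $T$ at $1$. Since
$T$ commutes with its resolvent and
$R(\lambda,T)\bigl[(\lambda-1)I+(I-T)\bigr]=I$, the coefficients of
$(\lambda-1)^{-p}$ give $QT=TQ=Q$, and the constant terms give
\begin{equation}
\label{key}
I=P+H(I-T).
\end{equation}
Finally, $Q=\lim_{\lambda\downarrow 1}(\lambda-1)^p\sum_{n\geq 0}
\lambda^{-n-1}T^n$. Thus $Q$ is a norm limit of polynomials in $T$ with
nonnegative coefficients, and in particular $Q\geq 0$.

\begin{lemma}
\label{pole}
Let $T$ be a positive $\sigma$-order continuous operator on $X$ for which
$\rho(T)=1$ is a pole of the resolvent. Suppose that $l$ is a norm or that $T$
is weakly compact. Then

\textup{(i)} $Q$ is $\sigma$-order continuous;

\textup{(ii)} if $T$ is band irreducible, $P$ has rank one.
\end{lemma}

\begin{proof}
(i) Let $x_n\downarrow 0$ and $0\leq y\leq Qx_n$ for all $n$. We must show that
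$y=0$. If $S$ is a polynomial in $T$ with nonnegative coefficients, then
\[
(y-Sx_n)^+\uparrow y\qquad\text{and}\qquad (y-Sx_n)^+\leq |(Q-S)x_n| ,
\]
so $l(y)\leq\|Q-S\|\,\|x_1\|$. Letting $S\to Q$ gives $l(y)=0$, which settles
the case when $l$ is a norm.

If $T$ is weakly compact, a subsequence of $(Tx_n)$ has a weak limit $z$. The
positive cone is weakly closed, so $0\leq z\leq Tx_n$ for all $n$, and $z=0$.
Along this subsequence $y\leq Qx_n=QTx_n\to 0$ weakly, so again $y=0$.

(ii) By (i) and Lemma~\ref{irr}(ii), $Q$ is strictly positive. Therefore
\[
0\neq Q^2=\lim_{\lambda\downarrow 1}(\lambda-1)^pQR(\lambda,T)
=\lim_{\lambda\downarrow 1}(\lambda-1)^{p-1}Q .
\]
Hence $p=1$, and $P=Q$ maps $X$ into $F=\ker(I-T)$. If $x\in F$, then
$Tx^+\geq x^+$ and $Q(Tx^+-x^+)=0$, so $Tx^+=x^+$. By Lemma~\ref{irr}(i), either
$x^+=0$, or $x^+$ is a weak unit and then $x^-=0$. The unit sphere of $F$ thus
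splits into two disjoint nonempty closed sets, its positive and its negative
vectors. It is disconnected, so $\dim F=1$.
\end{proof}

We come to the theorem. Each of the four conditions in~\cite{HKO} includes the
$\sigma$-order continuity of $B$, so we state it once.

\begin{theorem}[{Hadwin, Kitover, and Orhon~\cite[Theorem 9]{HKO}}]
\label{main}
Let $0\leq A\leq B$ be operators on a Banach lattice $X$, with $B$ band
irreducible and $\sigma$-order continuous, and let $\rho(A)=\rho(B)>0$. Each of
the following conditions implies that $A=B$.

\textup{(a)} $l$ is a norm, and $\rho(B)$ is a pole of $R(\lambda,B)$.

\textup{(b)} $l$ is a norm, and $\rho(A)$ is a pole of $R(\lambda,A)$ with
finite dimensional spectral subspace.

\textup{(c)} $B$ is weakly compact, and $\rho(B)$ is a pole of $R(\lambda,B)$.

\textup{(d)} $A$ is weakly compact and band irreducible, and $\rho(A)$ is a pole
of $R(\lambda,A)$.
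\end{theorem}

\begin{proof}
Scale so that $\rho(A)=\rho(B)=1$. Let $T=B$ in cases (a) and (c), let $T=A$ in
cases (b) and (d), and let $Q$, $P$, $H$ be the coefficients attached to $T$. By
Lemma~\ref{pole}(i), $Q$ is $\sigma$-order continuous. The rank of $P$ is finite,
by hypothesis in case (b) and by Lemma~\ref{pole}(ii) otherwise.

Put $D=B-A$. Choose $t\in(0,1)$ so that $C=(1-t)A+tB$ is close enough to $T$ for
$\|H(C-T)\|<1$. Then $C-T$ is a nonzero scalar multiple of $D$, and $\rho(C)=1$
because $A\leq C\leq B$.

\emph{The operator $C$ fixes a weak unit.} Since $1\in\sigma(C)$, the norms of
the positive operators $R(\lambda,C)$ tend to infinity as $\lambda\downarrow 1$.
So there are $\lambda_n\downarrow 1$ and positive unit vectors $y_n$ with
$a_n=\|R(\lambda_n,C)y_n\|\to\infty$. The positive unit vectors
$x_n=a_n^{-1}R(\lambda_n,C)y_n$ satisfy
\[
(I-C)x_n=a_n^{-1}y_n-(\lambda_n-1)x_n\to 0 .
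\]
By~\eqref{key},
\[
\bigl(I-H(C-T)\bigr)x_n=Px_n+H(I-C)x_n .
\]
The right side has a convergent subsequence because $P$ has finite rank, and the
operator on the left is invertible. Hence a subsequence of $(x_n)$ converges to
some $u>0$ with $Cu=u$. As $tBu\leq Cu=u$, Lemma~\ref{irr}(i) shows that $u$ is
a weak unit.

\emph{The operator $D$ is zero.} From $Cu=u$ and $QT=Q$ we get $Q(C-T)u=0$, that
is, $QDu=0$. The operator $QD$ is positive and $\sigma$-order continuous, so
$QD=0$ by Remark~\ref{zero}. Since $B-T$ is $0$ or $D$, it follows that
$QB=QT=Q$. By Lemma~\ref{irr}(ii), applied to $B$, the operator $Q$ is strictly
positive. Now $QD=0$ and $D\geq 0$ force $D=0$.
\end{proof}

\begin{remark}
\label{credit}
The two lemmas are known in substance, and we proved them so that nothing is
left to a citation. For Lemma~\ref{irr} compare \cite[Lemmas 1.6 and 1.7]{Ga},
and for Lemma~\ref{pole} compare \cite{Ki}, \cite[Lemma 8]{HKO}, and
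\cite[Lemmas 2.3 and 2.5]{Ga}. The use of the Lorentz seminorm to carry order
continuity to norm limits is due to Kitover and Wickstead~\cite{Ki,KW}, and the
argument with $x^+$ is the classical one of \cite[Theorem V.5.2]{Sc}.

In the proof of the theorem, the convex combination is taken from~\cite{HKO}.
Extracting an eigenvector from normalized values of the resolvent is familiar
from proofs of the Krein--Rutman theorem (compare~\cite{Bo}), and the way we
perturb~\eqref{key} is the usual Neumann series argument of Fredholm theory. The
last paragraph is a form of the standard pairing of a left with a right
eigenvector; see \cite{Ma}, \cite[Lemma 3.2]{Ga}, and \cite[Theorem 2.1]{AD}.
Our contribution is to obtain the fixed vector of $C$ from~\eqref{key} and to
pair it with the leading coefficient of the unperturbed operator $T$. This
removes both the spectral perturbation theory and the separate treatment of the
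cases.
\end{remark}

The examples in~\cite{HKO} show that the assumptions on $l$ and on order
continuity cannot be dropped. The finite rank of $P$, which is the source of
compactness in our proof, is needed as well.

\begin{example}
We use a weighted rotation of the kind that appears in \cite[Example 3]{HKO}.
Let $X=L^2(\mathbb{R}/\mathbb{Z})$. Here $l$ is the given norm, and all positive
operators are $\sigma$-order continuous and weakly compact. Let $\alpha$ be
irrational, let $w(s)=\exp(-1/\sin^2\pi s)$ with $w(0)=0$, and put
$(Nx)(s)=w(s)x(s+\alpha)$. The rotation is ergodic and $w>0$ almost everywhere,
so $N$ is band irreducible. For $\varepsilon>0$ the averages of the continuous
function $\log(w+\varepsilon)$ along the rotation converge uniformly to its
integral. Hence $\rho(N)\leq\exp\int_0^1\log(w+\varepsilon)\,ds$, and letting
$\varepsilon\downarrow 0$ gives $\rho(N)=0$.

The distinct operators $A=I$ and $B=I+N$ therefore meet every requirement of (b)
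except the finite dimension of the spectral subspace, and every requirement of
(d) except the irreducibility of $A$.
\end{example}

\bigskip
\centerline{\textbf{Appendix}}
\medskip

The same proof allows weak compactness to be relaxed. Condition (1) below should
be compared with \cite[Lemma 2.5]{Ga}. Condition (2) is that of
\cite[Proposition 19]{HKO}, without the requirement that $S$ be order continuous
or band irreducible.

\begin{proposition}
Let $0\leq A\leq B$, with $B$ band irreducible and $\sigma$-order continuous,
and let $\rho(A)=\rho(B)>0$ be a pole of the resolvent of $T\in\{A,B\}$. Suppose
that $T$ is band irreducible or that its spectral subspace at this pole is
finite dimensional. Then $A=B$ under either of the following conditions.

\textup{(1)} $T^k$ is weakly compact for some $k\geq 1$.

\textup{(2)} $T$ is band irreducible and commutes with a nonzero positive
operator $S$ that is weakly compact and $\sigma$-order continuous.
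\end{proposition}

\begin{proof}
The assumptions on $l$ and on weak compactness were used only to prove
Lemma~\ref{pole}(i), so only that statement has to be checked. Let $\rho(T)=1$,
$x_n\downarrow 0$, and $0\leq y\leq Qx_n$. Under (1), argue as before with
$Q=QT^k$. Under (2), $Sy\leq SQx_n=QSx_n\to 0$ weakly along a subsequence, so
$Sy=0$. If $Sx=0$, then $ST^nx=T^nSx=0$ for all $n$, so the proof of
Lemma~\ref{irr}(ii) shows that $S$ is strictly positive (a fact also found
in~\cite{GT}). Hence $y=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} E.~A. Alekhno, \emph{The irreducibility in ordered Banach
algebras}, Positivity \textbf{16} (2012), 143--176.

\bibitem{AD} W.~Arendt and D.~Daners, \emph{Semilinear elliptic equations on
rough domains}, arXiv:2202.03780.

\bibitem{BMR} J.~Bernik, L.~W. Marcoux, and H.~Radjavi, \emph{Spectral conditions
and band reducibility of operators}, J. London Math. Soc. \textbf{86} (2012),
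214--234.

\bibitem{Bo} F.~F. Bonsall, \emph{Linear operators in complete positive cones},
Proc. London Math. Soc. \textbf{8} (1958), 53--75.

\bibitem{DS} N.~Dunford and J.~T. Schwartz, \emph{Linear Operators, Part I},
Interscience, New York, 1958.

\bibitem{Ga} N.~Gao, \emph{Extensions of Perron--Frobenius theory}, Positivity
\textbf{17} (2013), 965--977. Numbering as in arXiv:1208.3490.

\bibitem{GT} N.~Gao and V.~G. Troitsky, \emph{Irreducible semigroups of positive
operators on Banach lattices}, arXiv:1208.3498.

\bibitem{Gu} C.~Guiver, \emph{On the strict monotonicity of spectral radii for
classes of bounded positive linear operators}, Positivity \textbf{22} (2018),
1173--1190.

\bibitem{HKO} D.~W. Hadwin, A.~K. Kitover, and M.~Orhon, \emph{Strong
monotonicity of spectral radius of positive operators}, arXiv:1205.5583.

\bibitem{Ki} A.~K. Kitover, \emph{A generalized Jentzsch theorem}, Positivity
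\textbf{9} (2005), 501--509.

\bibitem{KW} A.~K. Kitover and A.~W. Wickstead, \emph{Operator norm limits of
order continuous operators}, Positivity \textbf{9} (2005), 341--355.

\bibitem{Ma} I.~Marek, \emph{Frobenius theory of positive operators: comparison
theorems and applications}, SIAM J. Appl. Math. \textbf{19} (1970), 607--628.

\bibitem{Sc} H.~H. Schaefer, \emph{Banach Lattices and Positive Operators},
Springer, Berlin, 1974.

\end{thebibliography}

\end{document}
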